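\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{J_\infty}
\newcommand{\del}{\partial}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
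\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Differential generators for invariants of arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any representation of a connected reductive group, we give a necessary and sufficient condition for the invariants of its arc space to be finitely generated as a differential algebra. We verify it for all actions of $\C^\times$ with two weights, where the generators are counted by rational Catalan numbers. This answers a question of Linshaw, Schwarz and Song: finite generation can hold although the derivatives of the ordinary invariants do not generate. It also proves their prediction for the weights $2$ and $-3$. Finally, we show that Procesi's first fundamental theorem does not extend to arcs: for two matrices of large size, the derivatives of traces do not generate the invariants.
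\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about the algebra of invariant functions on the arc space of a representation. Our aim is to understand its generators when the derivatives of the ordinary invariants are not enough.

\subsection{}\label{ss:problem}
Let $G$ be a complex reductive group and $V$ a finite-dimensional $G$-module. The arc group $\J G$ acts on the arc space $\J V$, whose coordinate ring carries a derivation $\del$. We consider the differential algebras
\[
\cB\subset\cA:=\C[\J V]^{\J G},
\]
where $\cB$ is generated by the elements of $\C[V]^G$ and their derivatives. Following Linshaw, Schwarz and Song \cite{LSS}, we call $V$ \emph{good} if $\cA=\cB$ and \emph{bad} otherwise. We call $V$ \emph{$D$-finite} if $\cA$ is finitely generated as a differential algebra.

Good modules are $D$-finite by Hilbert's theorem. They include the adjoint representation \cite{RT,BD1}, and sums of copies of the standard module and its dual for $\GL_n$, $\mathrm{Sp}_{2n}$ and $\mathrm{SL}_n$ \cite{LS1,LS2,LS3}, as well as for $\mathrm{SO}_n$ with $n\geq3$ \cite{SO}. On the other hand, a faithful module for a nontrivial finite group is neither good nor $D$-finite \cite[Theorem 3.13]{LSS}.

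In the introduction of \cite{LSS}, the authors pose the problem of finding conditions under which a bad module is $D$-finite, and they point out that no such module was known. On the basis of computer calculations, they propose the action of $\C^\times$ on $\C^2$ with weights $2$ and $-3$, together with two explicit generators \cite[Example 3.10]{LSS}. To our knowledge, both the problem and this example have remained open.

\subsection{}
Our first result is a general criterion. Let $G$ be connected, with Lie algebra $\g$. The part of $\cA$ of polynomial degree $d$ is dual to the space of coinvariants
\[
M_d=\operatorname{Sym}^d(V[t])\big/\,\g[t]\operatorname{Sym}^d(V[t]).
\]
This is a finitely generated module over the ring $\Lambda_d$ of symmetric polynomials in $t_1,\dots,t_d$. Let $\dd_d\subset\Lambda_d$ be the prime ideal of the diagonal $t_1=\dots=t_d$.

\begin{theorem}[see Theorem \ref{Thm:criterion}]\label{Thm:I-criterion}
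If $G$ is connected, then $\cA$ has finitely many minimal differential generators in each degree, and it has one in degree $d$ if and only if $\dd_d$ is an associated prime of $M_d$. Hence $V$ is $D$-finite if and only if this happens for finitely many $d$.
\end{theorem}

The use of symmetric polynomials to describe duals of differential algebras goes back to Feigin and Stoyanovsky \cite{FS}; see \cite{DFMM} for arc spaces of toric varieties. The proof rests on factorization in the sense of \cite{BD2}. Khan \cite{Kh} recently used a similar reduction to the diagonal to compute the cohomology of a current algebra of $\mathfrak{sl}_2$.

\subsection{}
Write $[n]!=\prod_{j=1}^n(1-q^j)/(1-q)$. For coprime $a,b\geq1$ and for $n,r\geq1$, set
\[
\Cat_{a,b}(q)=\frac{[a+b-1]!}{[a]!\,[b]!},\qquad
W_{n,r}(q)=\sum_{n_1+\dots+n_r=n}\frac{[n]!}{[n_1]!\cdots[n_r]!}.
\]
The first polynomial is the rational $q$-Catalan number. The \emph{weight} of a differential monomial is the total number of derivatives in it.

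\begin{theorem}[see Theorem \ref{Thm:two}]\label{Thm:I-two}
Let $\C^\times$ act on $V=\C^r\oplus\C^s$ with weight $b$ on the first summand and weight $-a$ on the second, where $a,b\geq1$ are coprime. Then $V$ is $D$-finite. The algebra $\cA$ is minimally generated by
\[
\frac{r^as^b}{a+b}\binom{a+b}{a}
\]
elements of degree $a+b$, whose weights have generating polynomial $\Cat_{a,b}(q)W_{a,r}(q)W_{b,s}(q)$.
\end{theorem}

The module is bad whenever this polynomial is not constant, in particular for all $a,b\geq2$. The proof shows that a generator of higher degree would produce a finite-dimensional representation of a rational Cherednik algebra which is ruled out by \cite{BEG}.

From this case we deduce a condition that applies to arbitrary reductive groups.

\begin{theorem}[see Theorem \ref{Thm:dim1}]\label{Thm:I-dim1}
Assume that $\C[V]^G=\C[z]$ with $z$ homogeneous and nonconstant. Let $S$ be the additive monoid generated by the multiplicities of the irreducible factors of $z$ in $\C[V]$. The differential algebra $\cA$ depends only on $S$. If $\gcd S>1$, then $V$ is not $D$-finite. If $S$ is generated by two coprime integers $a$ and $b$, then $V$ is $D$-finite, with $\Cat_{a,b}(1)$ minimal generators.
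\end{theorem}

The case where $1\in S$, in which $V$ is good, is \cite[Theorem 3.15]{LSS}.

\subsection{Example}
Take the weights $2$ and $-3$, with coordinates $x$ and $y$. Since $\Cat_{3,2}(q)=1+q^2$, there are two minimal generators, of weights $0$ and $2$. The elements
\[
z=x^3y^2,\qquad w=\frac{(\del z)^2}{z}=x\,(3y\,\del x+2x\,\del y)^2
\]
are invariants of degree $5$ with these weights, and $w$ is not a scalar multiple of $\del^2z$. Therefore $z$ and $w$ generate $\cA$, as predicted in \cite{LSS}.

For the weights $1,1,-2$, with coordinates $x_1,x_2,y$, the generating polynomial is $3+q$. The generators are the three products $x_ix_jy$ and $(x_1\del x_2-x_2\del x_1)\,y$.

\subsection{}
One might expect bad modules to be absent from classical invariant theory. After vectors and covectors, the main classical case is that of $\GL_N$ acting on tuples of matrices by conjugation. The ordinary invariants are generated by traces of words \cite{P}, and a single matrix is good by \cite{RT,BD1}. For several matrices, all isotropy groups are connected and all semi-invariants are invariant, so the obstructions coming from finite groups and from multiple factors do not arise. Nevertheless, we have the following.

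\begin{theorem}[see Theorem \ref{Thm:mat} and Corollary \ref{Cor:adj}]\label{Thm:I-mat}
There exists $N_0$ such that, for all $N\geq N_0$ and $r\geq2$, the algebra $\C[\J\Mat_N^r]^{\J\GL_N}$ is not generated by the traces of words and their derivatives. The failure occurs in weight one. Likewise, $\g\oplus\g$ is bad for every simple Lie algebra $\g$ of sufficiently large rank.
\end{theorem}

The proof is a dimension count in degree close to $N^2/4$, based on the concentration of the longest increasing subsequence of a random permutation. We do not compute $N_0$. We also leave open the $D$-finiteness of matrices, and of the monoids $S$ not covered by Theorem \ref{Thm:I-dim1}.

\subsection{Organization of the article}
Section \ref{Sec:prelim} fixes the notation and recalls Dunkl operators. The criterion is proved in Section \ref{Sec:criterion} and applied to $\C^\times$ in Section \ref{Sec:two}. Quotients of dimension one are treated in Section \ref{Sec:dim1}. Section \ref{Sec:mat} deals with matrices and can be read independently of the three sections before it. Section \ref{Sec:open} contains a consequence for Poisson vertex algebras and some open problems.

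\section{Preliminary notions}\label{Sec:prelim}

We work over $\C$. If a vector space $E$ is graded with finite-dimensional components, $E^\vee$ denotes its graded dual.

\subsection{Jet algebras and their invariants}\label{ss:jets}
For an affine variety $Y$, the algebra $\C[\J Y]$ is the universal commutative differential algebra generated by $\C[Y]$. It is graded by weight, with $\del^jf$ of weight $j$ for $f\in\C[Y]$. We write $\C\{x\}=\C[x,\del x,\del^2x,\dots]$.

Let a reductive group $G$ act on $Y$. For $\xi\in\g$, the element $\xi t^j\in\g[t]$ acts on $\C[\J Y]$ by a derivation lowering the weight by $j$. A function is $\J G$-invariant if and only if it is $G$-invariant and killed by $t\g[t]$. When $G$ is connected, this means that it is killed by $\g[t]$. We define $\cB\subset\cA$ as in \S\ref{ss:problem}.

If $Y=V$ is a $G$-module, $\C[\J V]$ is also graded by polynomial degree, which is preserved by $\del$ and by $\J G$. Let $\cA_d$ be the part of $\cA$ of degree $d$. Its weight spaces are finite-dimensional, and $\cA_0=\C$. For $d\geq1$, put
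\[
Q_d=\cA_d\Big/\Big(\del\cA_d+\sum_{0<i<d}\cA_i\cA_{d-i}\Big).
\]
By induction on degree and weight, bihomogeneous elements of positive degree generate $\cA$ as a differential algebra if and only if their classes span $Q=\bigoplus_dQ_d$. Thus minimal generating sets correspond to bases of $Q$, and $V$ is $D$-finite if and only if $\dim Q<\infty$.

The next standard lemma will be used to remove the derivation.

\begin{lemma}\label{Lem:Weyl}
Let $M$ be a nonnegatively graded vector space with operators $\ell$ and $D$, of degrees $1$ and $-1$, such that $[D,\ell]=1$. Then $\ell$ is injective and $M=\ker D\oplus\ell M$.
\end{lemma}

\begin{proof}
The operator $D$ is locally nilpotent, and $D^j\ell=\ell D^j+jD^{j-1}$. If $\ell v=0$ and $D^jv=0$ with $j\geq1$, it follows that $D^{j-1}v=0$; hence $v=0$. The operator $\pi=\sum_{j\geq0}(-1)^j\ell^jD^j/j!$ satisfies $D\pi=0$ and $\pi\ell=0$. It is the identity on $\ker D$ and modulo $\ell M$, which gives the decomposition.
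\end{proof}

\subsection{Reminder: Dunkl operators}\label{ss:Dunkl}
Fix $n\geq2$ and $c\in\C$, and let $s_{jl}\in S_n$ be the transpositions. The Dunkl operators on $\C[t_1,\dots,t_n]$ are
\[
\cD_j=\frac{\del}{\del t_j}-c\sum_{l\neq j}\frac{1}{t_j-t_l}(1-s_{jl}).
\]
They satisfy
\begin{equation}\label{Eq:Dunkl}
[\cD_j,t_l]\in\C[S_n],\qquad \sum_j\cD_j=\sum_j\frac{\del}{\del t_j}.
\end{equation}
They preserve the subalgebra $\C[\h]$ of translation invariant polynomials, which is generated by the differences $t_i-t_j$. The \emph{rational Cherednik algebra} $H_c(n)$ is the algebra of operators on $\C[\h]$ generated by $S_n$, the $t_i-t_j$ and the $\cD_i-\cD_j$.

\begin{theorem}[{\cite[Theorem 1.2]{BEG}}]\label{Thm:BEG}
If $H_c(n)$ has a nonzero finite-dimensional module, then $c$ is a rational number whose denominator in lowest terms equals $n$.
\end{theorem}

\section{A criterion for differential finiteness}\label{Sec:criterion}

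In this section, $G$ is connected and $V$ is a $G$-module.

\subsection{The dual modules}
The algebra $\C[\J V]$ is the symmetric algebra on the span of the elements $\del^j\lambda$, with $\lambda\in V^*$ and $j\geq0$. The pairing $\langle\del^j\lambda,v\rangle=\lambda(v^{(j)}(0))$ identifies the graded dual of this span with $V[t]$. So the graded dual of $\C[\J V]_d$ is the space of symmetric tensors
\[
E_d=E_d(V)=\big(V^{\otimes d}\otimes\C[t_1,\dots,t_d]\big)^{S_d},
\]
where the weight is the degree in the variables $t_l$. It is a finitely generated module over $\Lambda_d=\C[t_1,\dots,t_d]^{S_d}$. We denote the power sums by $p_j=\sum_lt_l^j$.

Under this duality, the multiplication of degrees $i$ and $j$ is transposed to the inclusion $E_{i+j}\subset E_i\otimes E_j$, and $\del$ is transposed to $D=\sum_l\del/\del t_l$. Up to a sign, $\xi\varphi(t)\in\g[t]$ is transposed to the $\Lambda_d$-linear operator
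\begin{equation}\label{Eq:action}
\sum_{l=1}^d\varphi(t_l)\,\xi_l,
\end{equation}
where $\xi_l$ is the action of $\xi$ on the $l$-th factor. Therefore
\[
M_d:=E_d/\g[t]E_d=\cA_d^\vee
\]
is a finitely generated $\Lambda_d$-module. The operator $D$ descends to $M_d$, and $[D,p_1]=d$. The multiplication of $\cA$ is transposed to maps
\[
\Delta_{i,j}\colon M_{i+j}\longrightarrow M_i\otimes M_j,
\]
which are linear over $\Lambda_{i+j}\subset\Lambda_i\otimes\Lambda_j$.

Let $T_d\subset M_d$ be the submodule of elements killed by a power of $\dd_d$.

\begin{theorem}\label{Thm:criterion}
For every $d\geq1$, there is an isomorphism $Q_d^\vee\cong T_d/p_1T_d$ preserving weights. This space is finite-dimensional, and it is nonzero if and only if $\dd_d$ is an associated prime of $M_d$. In particular, $V$ is $D$-finite if and only if $T_d=0$ for all large $d$.
\end{theorem}

The theorem will be proved in \S\ref{ss:proof-criterion}, after the following preparation.

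\subsection{Factorization}
We view the closed points of $\Spec\Lambda_d$ as effective divisors of degree $d$ on the affine line.

\begin{lemma}\label{Lem:fact}
Let $x_1,x_2$ be effective divisors with disjoint supports, of degrees $i,j\geq1$, and put $d=i+j$. Then $\Delta_{i,j}$ induces an isomorphism from the completion of $M_d$ at $x_1+x_2$ to the completion of $M_i\otimes M_j$ at $(x_1,x_2)\in\Spec(\Lambda_i\otimes\Lambda_j)$.
\end{lemma}

\begin{proof}
Choose a point of $\C^d$ whose first $i$ coordinates form $x_1$ and whose last $j$ coordinates form $x_2$. Let $\mathcal O$ be its complete local ring and $\Gamma\subset S_d$ its stabilizer. Since the supports are disjoint, $\Gamma\subset S_i\times S_j$. Hence the completions of $\Lambda_d$ and of $\Lambda_i\otimes\Lambda_j$ both equal $R=\mathcal O^\Gamma$, and those of $E_d$ and of $E_i\otimes E_j$ both equal $\widehat E=(V^{\otimes d}\otimes\mathcal O)^\Gamma$.

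The completion of $M_d$ is the quotient of $\widehat E$ by the images of the operators \eqref{Eq:action}. By $R$-linearity, we may allow any $\varphi\in R[t]$ there. The completion of $M_i\otimes M_j$ is the quotient of $\widehat E$ by the images of the partial sums
\begin{equation}\label{Eq:partial}
\sum_{l\leq i}\varphi(t_l)\,\xi_l,\qquad\sum_{l>i}\varphi(t_l)\,\xi_l .
\end{equation}
The polynomials $\prod_{l\leq i}(t-t_l)$ and $\prod_{l>i}(t-t_l)$ lie in $R[t]$, and their resultant is a unit. So there is $\varepsilon\in R[t]$ with $\varepsilon(t_l)=1$ for $l\leq i$ and $\varepsilon(t_l)=0$ for $l>i$. The operators \eqref{Eq:partial} are then the operators \eqref{Eq:action} attached to $\varepsilon\varphi$ and $(1-\varepsilon)\varphi$. Conversely, \eqref{Eq:action} is the sum of the two operators \eqref{Eq:partial}. The two quotients are therefore equal.
\end{proof}

\begin{proposition}\label{Pr:prim}
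We have $T_d=\bigcap_{0<i<d}\ker\Delta_{i,d-i}$.
\end{proposition}

\begin{proof}
For $d=1$, both sides are $M_1$. Let $d\geq2$, and denote the right-hand side by $P_d$. It is a $\Lambda_d$-submodule of $M_d$. A divisor outside the diagonal is a sum of two nonzero effective divisors with disjoint supports, so the completion of $P_d$ at this divisor vanishes by Lemma \ref{Lem:fact}. Thus $P_d$ is supported on the diagonal, and $P_d\subset T_d$.

Conversely, let $v\in T_d$ and $d=i+j$ with $i,j\geq1$. The element
\[
\ell=\tfrac1i\,p_1\otimes1-\tfrac1j\,1\otimes p_1\in\Lambda_i\otimes\Lambda_j
\]
vanishes on the preimage of the diagonal, so it lies in the radical of $\dd_d(\Lambda_i\otimes\Lambda_j)$. Hence a power of $\ell$ kills $\Delta_{i,j}(v)$. But $[D\otimes1,\ell]=1$ on $M_i\otimes M_j$, so $\ell$ is injective by Lemma \ref{Lem:Weyl}. We conclude that $\Delta_{i,j}(v)=0$.
\end{proof}

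\subsection{Proof of Theorem \ref{Thm:criterion}}\label{ss:proof-criterion}
By Proposition \ref{Pr:prim}, $T_d$ is the annihilator in $\cA_d^\vee$ of $\sum_{0<i<d}\cA_i\cA_{d-i}$. This sum is stable under $\del$, so $T_d$ is stable under $D$, and $Q_d^\vee$ is the kernel of $D$ on $T_d$. Lemma \ref{Lem:Weyl} with $\ell=p_1/d$ identifies this kernel with $T_d/p_1T_d$.

The module $T_d$ is finitely generated over $\Lambda_d/\dd_d^e$ for some $e$. This ring is finite over $\C[p_1]$, because $\Lambda_d/\dd_d=\C[p_1]$. So $T_d$ is a finitely generated graded $\C[p_1]$-module, and it is free since $p_1$ is injective. Its rank is $\dim Q_d$. If $T_d\neq0$, its support is therefore the whole diagonal, and $\dd_d$ is an associated prime of $T_d$, hence of $M_d$. Conversely, if $\dd_d$ is an associated prime of $M_d$, then $T_d\neq0$ by definition. The last assertion follows from \S\ref{ss:jets}. \qed

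\begin{remark}
Connectedness cannot be dropped. For $\{\pm1\}$ acting on $\C$, the space $Q_2$ is infinite-dimensional; see \cite[Theorem 3.13]{LSS}.
\end{remark}

\section{Actions with two weights and rational Catalan numbers}\label{Sec:two}

Fix coprime integers $a,b\geq1$. Let $G=\C^\times$ act on $V=V_+\oplus V_-$ with weight $b$ on $V_+=\C^r$ and weight $-a$ on $V_-=\C^s$, where $r,s\geq1$. Any action with two weights of opposite signs takes this form after dividing $G$ by the kernel, which does not change $\cA$.

\begin{theorem}\label{Thm:two}
We have $Q_d=0$ for $d\neq a+b$. The Hilbert series of $Q_{a+b}$ with respect to the weight is $\Cat_{a,b}(q)\,W_{a,r}(q)\,W_{b,s}(q)$.
\end{theorem}

\subsection{Reduction to a ring}
Write $\Lambda_n\otimes\Lambda_m$ in the variables $t_1,\dots,t_n$ and $\tau_1,\dots,\tau_m$. We have
\[
E_d(V)=\bigoplus_{n+m=d}E_n(V_+)\otimes E_m(V_-),\qquad
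E_n(\C^r)=\bigoplus_{n_1+\dots+n_r=n}\Lambda_{n_1}\otimes\dots\otimes\Lambda_{n_r}.
\]
Hence the summand indexed by $(n,m)$ is free over $\Lambda_n\otimes\Lambda_m$, of graded rank $W_{n,r}(q)W_{m,s}(q)$. By \eqref{Eq:action}, the element $t^j\in\g[t]$ acts on it as multiplication by $b\,p_j(t)-a\,p_j(\tau)$. For $j=0$ this is the scalar $bn-am$. So $M_d=0$ unless $d=(a+b)k$, and in that case only $(n,m)=(ak,bk)$ contributes.

From now on, we fix $k\geq1$ and set
\[
n=ak,\qquad m=bk,\qquad d=n+m,\qquad c=b/a=m/n .
\]
We have just seen that $M_d$ is free, of graded rank $W_{n,r}(q)W_{m,s}(q)$, over the ring
\[
R_k=(\Lambda_n\otimes\Lambda_m)\big/\big(p_j(\tau)-c\,p_j(t)\mid j\geq1\big).
\]
Define $g_j\in\Lambda_n$ by
\[
\Phi(u)=\prod_{i=1}^n(1-t_iu)^c=\sum_{j\geq0}g_j\,u^j .
\]
After exponentiation, the relations of $R_k$ read $\prod_{l=1}^m(1-\tau_lu)=\Phi(u)$. The coefficients of $u,\dots,u^m$ eliminate the generators of $\Lambda_m$, and we obtain
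\begin{equation}\label{Eq:Rk}
R_k=\Lambda_n/J,\qquad J=(g_j\mid j>m).
\end{equation}

\subsection{Singular polynomials}
The ring $R_k$ is a familiar object. For $k=1$, it occurs in the work of Fantechi, G\"ottsche and van Straten \cite{FGS}, and Gorsky \cite{Go} related it to $H_c(n)$. The non-coprime case is studied by Etingof, Gorsky and Losev \cite{EGL}, who prove that modules of minimal support are Cohen--Macaulay. The polynomials $f_i$ below are due to Dunkl \cite{Du}; see also \cite{CE}. The results of this subsection should thus be regarded as known. We include proofs which rely only on Theorem \ref{Thm:BEG}.

Denote by $[u^j]$ the coefficient of $u^j$ in a power series. Set
\[
f_i=[u^m]\,\frac{\Phi(u)}{1-t_iu},\qquad I=(f_1,\dots,f_n)\subset\C[t_1,\dots,t_n].
\]
The group $S_n$ permutes the polynomials $f_i$.

\begin{lemma}\label{Lem:IJ}
We have $\sum_if_i=0$ and $I\cap\Lambda_n=J=(g_{m+1},\dots,g_{m+n-1})$.
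\end{lemma}

\begin{proof}
Put $\sigma_e=\sum_it_i^ef_i$ for $e\geq0$. By averaging over $S_n$, any element of $I\cap\Lambda_n$ can be written as $\sum_ih_if_i$ with $w(h_i)=h_{w(i)}$ for all $w\in S_n$. Then $h_1$ is symmetric in $t_2,\dots,t_n$, so it is a $\Lambda_n$-linear combination of $1,t_1,\dots,t_1^{n-1}$. It follows that $I\cap\Lambda_n$ is generated by $\sigma_0,\dots,\sigma_{n-1}$. It also contains every $\sigma_e$.

Let $\Psi(u)=\sum_i(1-t_iu)^{-1}=\sum_{j\geq0}p_ju^j$, with $p_j=p_j(t)$ and $p_0=n$. Logarithmic differentiation gives $u\Phi'=-c\,\Phi\,(\Psi-n)$, whence $[u^j](\Phi\Psi)=(m-j)g_j/c$. Therefore
\[
\sigma_e=[u^{m+e}]\,\Phi\Big(\Psi-\sum_{j=0}^{e-1}p_ju^j\Big)
=-\frac ec\,g_{m+e}-\sum_{j=0}^{e-1}p_j\,g_{m+e-j}.
\]
In particular $\sigma_0=0$. For $e\geq1$, the coefficient of $g_{m+e}$ is $-(n+e/c)\neq0$. By induction, $(\sigma_1,\dots,\sigma_e)=(g_{m+1},\dots,g_{m+e})$ for every $e$, and the lemma follows.
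\end{proof}

\begin{lemma}\label{Lem:sing}
If $n\geq2$, then $\cD_jf_i=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $j\neq i$. Among the transpositions occurring in $\cD_j$, only $s_{ij}$ moves $\Phi(u)/(1-t_iu)$. Hence
\[
\cD_j\frac{\Phi}{1-t_iu}
=-\frac{cu\,\Phi}{(1-t_iu)(1-t_ju)}
-\frac{c\,\Phi}{t_j-t_i}\Big(\frac1{1-t_iu}-\frac1{1-t_ju}\Big)=0 .
\]
The case $j=i$ follows from $f_i=-\sum_{l\neq i}f_l$.
\end{proof}

\begin{proposition}\label{Pr:torsion}
If $k\geq2$, no nonzero element of $R_k$ is killed by a power of $\dd_d$.
\end{proposition}

\begin{proof}
Here $n\geq2$. By Lemma \ref{Lem:sing} and \eqref{Eq:Dunkl}, the $f_i$ are translation invariant, and the ideal that they generate in $\C[\h]$ is stable under $S_n$ and under the Dunkl operators. Thus
\[
L=\C[\h]/(f_1,\dots,f_n)
\]
is an $H_c(n)$-module. Let $\m\subset\C[\h]$ be the maximal ideal generated by the $t_i-t_j$, and let $L_0\subset L$ consist of the elements killed by a power of $\m$. Since $L$ is Noetherian, $L_0$ is finite-dimensional. It is clearly stable under $S_n$. By \eqref{Eq:Dunkl} we have $[\cD_j,\m^{e+1}]\subset\C[S_n]\,\m^e$, so $\m^ev=0$ implies $\m^{e+1}\cD_jv=0$. Hence $L_0$ is an $H_c(n)$-submodule. The denominator of $c$ is $a=n/k\neq n$, so $L_0=0$ by Theorem \ref{Thm:BEG}.

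By \eqref{Eq:Rk} and Lemma \ref{Lem:IJ}, $R_k$ is a subring of
\[
\widetilde L=\C[t_1,\dots,t_n]/I=L\otimes\C[p_1(t)].
\]
At a point of $\Spec\widetilde L$ where $\dd_d$ vanishes, all the $t_i$ and $\tau_l$ are equal. So a power of $\m$ is contained in $\dd_d\widetilde L$. Consequently, an element of $R_k$ killed by a power of $\dd_d$ lies in $L_0\otimes\C[p_1(t)]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:two}}
For $k\geq2$, the module $M_d$ is free over $R_k$, so $T_d=0$ by Proposition \ref{Pr:torsion}. Together with Theorem \ref{Thm:criterion}, this shows that $Q_d=0$ for all $d\neq a+b$.

Let $k=1$. Since $M_i=0$ for $0<i<d$, Proposition \ref{Pr:prim} gives $T_d=M_d$. By Theorem \ref{Thm:criterion}, the space $Q_d^\vee\cong M_d/p_1M_d$ is finite-dimensional. It is free over $R_1/p_1R_1$, of graded rank $W_{a,r}(q)W_{b,s}(q)$. The image of $p_1\in\Lambda_d$ in $R_1$ is $(1+c)\,p_1(t)$. Writing $e_j$ for the elementary symmetric polynomials in $t_1,\dots,t_a$, we get from Lemma \ref{Lem:IJ} that
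\[
R_1/p_1R_1=\C[e_2,\dots,e_a]/(g_{b+1},\dots,g_{b+a-1}).
\]
This algebra is finite-dimensional, so its $a-1$ relations form a regular sequence. Its Hilbert series is
\[
\prod_{j=2}^a\frac{1-q^{b+j-1}}{1-q^j}=\Cat_{a,b}(q).
\]
This proves the theorem. The count in Theorem \ref{Thm:I-two} is the value at $q=1$. \qed

\section{Quotients of dimension one}\label{Sec:dim1}

In this section, $G$ is reductive but not necessarily connected. We assume that $\C[V]^G=\C[z]$, where $z$ is homogeneous and nonconstant. Write $z=h_1^{\nu_1}\cdots h_l^{\nu_l}$ with pairwise non-proportional irreducible polynomials $h_i\in\C[V]$, and let $S$ be the additive monoid generated by $\nu_1,\dots,\nu_l$.

\subsection{Description of the invariants}
Let $K=\C\{Z\}[Z^{-1}]$, where $Z$ is a differential indeterminate. For $F\in K$ and a nonconstant polynomial $h$ on a vector space $U$, substitution defines a rational function $F(h)$ on $\J U$. The map $F\mapsto F(h)$ is injective, because $h$ is a submersion at a general point. For $\nu\geq1$, set
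\[
K(\nu)=\{F\in K\mid F(x^\nu)\in\C\{x\}\}.
\]

\begin{lemma}\label{Lem:poles}
The function $F(h)$ lies in $\C[\J U]$ if and only if $F\in K(\nu)$ for every multiplicity $\nu$ of an irreducible factor of $h$.
\end{lemma}

\begin{proof}
For $e$ large, $F(h)$ is a rational function on the affine space $J_eU$ of $e$-jets. Its only possible poles are the irreducible divisors defined by the factors of $h$. Near a general zero in $U$ of a factor of multiplicity $\nu$, there are holomorphic coordinates $x_1,x_2,\dots$ such that $h=x_1^\nu$. These coordinates and their derivatives are coordinates on $J_eU$ over this neighbourhood, and $F(h)=F(x_1^\nu)$. So $F(h)$ has no pole along the corresponding divisor exactly when $F\in K(\nu)$.
\end{proof}

\begin{proposition}\label{Pr:monoid}
The map $F\mapsto F(z)$ is a weight preserving isomorphism of differential algebras from $\bigcap_{\nu\in S\setminus\{0\}}K(\nu)$ onto $\cA$.
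\end{proposition}

\begin{proof}
We first show that every element of $\cA$ has the form $F(z)$ with $F\in K$. By \cite[Corollary 3.7]{LSS}, we have $\cA[z^{-1}]=\cB[z^{-1}]$ provided that the slice representations at the closed orbits in $\{z\neq0\}$ are good. Let $(W,H)$ be the slice representation at such an orbit $Gv$, so that $\dim W\git H=1$. The tangent vector $v\in T_vV$ is fixed by $H$. It is not tangent to $Gv$, since $dz_v(v)=(\deg z)\,z(v)\neq0$. Thus $W^H\neq0$, and $\C[W]^H$ is generated by a linear form. A module whose invariant ring is generated by a polynomial with a factor of multiplicity one is good \cite[Theorem 3.15(2)]{LSS}. This proves the claim.

Conversely, $F(z)$ is invariant whenever it is a polynomial. By Lemma \ref{Lem:poles}, the algebra $\cA$ is therefore the image of $\bigcap_iK(\nu_i)$. If $F$ lies in this intersection, the same lemma shows that $F(x_1^{\nu_1}\cdots x_l^{\nu_l})$ is a differential polynomial in $x_1,\dots,x_l$. Substituting $x_i=x^{n_i}$, with $n_i\geq0$ not all zero, gives $F\in K(\sum_in_i\nu_i)$.
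\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{Thm:dim1}
The following statements hold.
\begin{enumerate}
\item If $\gcd S>1$, then $V$ is not $D$-finite.
\item If $S$ is generated by coprime integers $a,b\geq1$, then $V$ is $D$-finite. The minimal generators all have degree $\deg z$, and their weights have generating polynomial $\Cat_{a,b}(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Grade $K$ by giving degree one to every $\del^jZ$. The isomorphism of Proposition \ref{Pr:monoid} multiplies degrees by $\deg z$. In particular, $\deg z$ is the lowest positive degree in $\cA$.

(1) Let $g=\gcd S$, and write $z=h^g$ with $h\in\C[V]$. Each quotient $\del^jh/h$ is a differential polynomial in $\del h/h=\del z/(gz)$. Hence every product $\del^{j_1}h\cdots\del^{j_g}h$ is a polynomial of the form $F(z)$, and it belongs to $\cA_{\deg z}$. These products are linearly independent for $j_1\leq\dots\leq j_g$. Since $g\geq2$, the weight spaces of $\cA_{\deg z}$ have unbounded dimension. So $\cA_{\deg z}$ is not a finitely generated $\C[\del]$-module, and $Q_{\deg z}$ is infinite-dimensional.

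(2) Let $\C^\times$ act on $\C^2$ with weights $b$ and $-a$. The generating invariant $x^ay^b$ defines the same monoid $S$. By Proposition \ref{Pr:monoid}, the two differential algebras of invariants are isomorphic, and Theorem \ref{Thm:two} applies with $r=s=1$.
\end{proof}

A monoid containing $2$ and an odd number is generated by $2$ and its least odd element. We obtain the following.

\begin{corollary}
Assume that the multiplicities $\nu_i$ take at most two values, or that one of them is at most $2$. Then $V$ is $D$-finite if and only if $\gcd(\nu_1,\dots,\nu_l)=1$.
\end{corollary}

\section{Tuples of matrices}\label{Sec:mat}

\subsection{Invariants of weight one}
For a smooth affine $G$-variety $Y$, let $C(Y,G)$ be the part of weight one of $\cA/\cB$. The map $f\,\del h\mapsto f\,dh$ identifies the part of weight one of $\C[\J Y]$ with the module $\Omega_Y$ of one-forms. The elements of $\cA$ correspond to the invariant forms which are \emph{horizontal} \cite{Br}, that is, which vanish on the vector fields defined by $\g$. Thus
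\[
C(Y,G)=\operatorname{coker}\big(\Omega_{Y\git G}\longrightarrow\Omega_{Y,\mathrm{hor}}^G\big).
\]

\begin{theorem}\label{Thm:mat}
There exists $N_0$ such that $C(\Mat_N^r,\GL_N)\neq0$ for all $N\geq N_0$ and $r\geq2$.
\end{theorem}

We first treat a large number of matrices, and then pass to two matrices with the next lemma. It is the weight one case of the arguments in \cite[\S3]{LSS}.

\begin{lemma}\label{Lem:slice}
Let $V$ be a $G$-module with $C(V,G)=0$. Then $C(V',G)=0$ for every direct summand $V'$ of $V$, and $C(W,H)=0$ for the slice representation $(W,H)$ at every closed orbit.
\end{lemma}

\begin{proof}
The inclusion of $V'$ and the projection onto it make $C(V',G)$ a direct summand of $C(V,G)$.

Luna's slice theorem \cite{Lu} provides a smooth affine $H$-variety $Y$ and equivariant maps $G\times^HY\to V$ and $Y\to W$. Both are obtained by \'etale base change from the maps of quotients, and the image of the second contains $0$. The formation of $C$ commutes with such a base change, since one-forms, kernels and invariants do. Moreover, restriction to $Y$ identifies the invariant functions and the invariant horizontal forms of $(G\times^HY,G)$ with those of $(Y,H)$; cf.\ \cite[Lemma 3.4]{LSS}. It follows that $C(Y,H)=0$, so the localization of $C(W,H)$ at the origin of $W\git H$ vanishes. As $C(W,H)$ is graded by degree, it is zero.
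\end{proof}

\subsection{A dimension count}
Let $\cI_d$ be the space of multilinear $\GL_N$-invariant functions of $d$ matrices. By Schur--Weyl duality, its dimension is the sum of the squares of the dimensions of the simple $S_d$-modules whose Young diagram has at most $N$ rows. The Robinson--Schensted correspondence \cite{Sch} then gives
\[
\dim\cI_d=d!\,\pi_d,\qquad\pi_d=\operatorname{Prob}(L_d\leq N),
\]
where $L_d$ is the length of the longest increasing subsequence of a uniformly random element of $S_d$.

Take $V=\Mat_N^d$, with generic matrices $X_1,\dots,X_d$. Let $\cA^{\mathrm{lin}}$ and $\cB^{\mathrm{lin}}$ be the subspaces of $\cA$ and $\cB$ of weight one and of degree one in each $X_i$, where $\del X_i$ is counted as $X_i$.

\begin{lemma}\label{Lem:count}
We have
\[
\dim\cA^{\mathrm{lin}}\geq(d+1)!\,(\pi_d-\pi_{d+1}),\qquad
\dim\cB^{\mathrm{lin}}\leq d!\,\Big(1+\frac12+\dots+\frac1d\Big).
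\]
\end{lemma}

\begin{proof}
A $\GL_N$-invariant element of $\C[\J V]$ with this weight and multidegree has a unique expression
\[
\omega=\sum_{i=1}^d\varphi_i(X_1,\dots,\del X_i,\dots,X_d),\qquad\varphi_i\in\cI_d .
\]
It is killed by $t^2\g[t]$ because it has weight one. So it lies in $\cA$ if and only if
\[
\mu(\omega)(\xi,X_1,\dots,X_d):=\sum_{i=1}^d\varphi_i(X_1,\dots,[\xi,X_i],\dots,X_d)
\]
vanishes identically. Now $\mu(\omega)$ belongs to the kernel of the map $\cI_{d+1}\to\cI_d$ which substitutes the identity matrix for $\xi$. This map is surjective, since it sends $\tr(\xi)\varphi/N$ to $\varphi$. Therefore
\[
\dim\cA^{\mathrm{lin}}\geq d\dim\cI_d-(\dim\cI_{d+1}-\dim\cI_d)=(d+1)!\,(\pi_d-\pi_{d+1}).
\]

By \cite{P} and the Leibniz rule, $\cB^{\mathrm{lin}}$ is spanned by products of traces of words in which each $X_i$ occurs once and exactly one trace is differentiated. These products are indexed by the permutations in $S_d$ with a marked cycle. There are $d!/j$ of them whose marked cycle has length $j$.
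\end{proof}

We use the theorem of Baik, Deift and Johansson \cite[Theorem 1.1]{BDJ}: there is a probability distribution function $F_{\mathrm{TW}}$ such that, for every real $x$,
\begin{equation}\label{Eq:BDJ}
\lim_{d\to\infty}\operatorname{Prob}\big(L_d\leq2\sqrt d+x\,d^{1/6}\big)=F_{\mathrm{TW}}(x).
\end{equation}

\begin{proposition}\label{Pr:many}
For every large $N$, there is $d=N^2/4+O(N^{4/3})$ such that
\[
\frac{\dim\cB^{\mathrm{lin}}}{\dim\cA^{\mathrm{lin}}}=O\big(N^{-2/3}\log N\big).
\]
In particular, $C(\Mat_N^d,\GL_N)\neq0$ when $N$ is large enough.
\end{proposition}

\begin{proof}
Fix $x>0$ with $F_{\mathrm{TW}}(x)-F_{\mathrm{TW}}(-x)>1/2$, and put $d_\pm=\lfloor N^2/4\pm xN^{4/3}\rfloor$. As $N\to\infty$,
\[
\frac{N-2\sqrt{d_\pm}}{d_\pm^{1/6}}\longrightarrow\mp\,2^{4/3}x .
\]
Since $2^{4/3}>1$, it follows from \eqref{Eq:BDJ} that $\pi_{d_-}-\pi_{d_+}>1/2$ for large $N$. So there is an integer $d$ with $d_-\leq d<d_+$ and
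\[
\pi_d-\pi_{d+1}\geq\frac1{2(d_+-d_-)}\geq\frac1{5xN^{4/3}} .
\]
For large $N$, we also have $d+1\geq N^2/5$ and $1+\log d\leq2\log N$. Lemma \ref{Lem:count} now gives
\[
\dim\cA^{\mathrm{lin}}\geq\frac{N^{2/3}}{25x}\,d!,\qquad\dim\cB^{\mathrm{lin}}\leq2\,d!\log N. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm:mat}}
By Proposition \ref{Pr:many}, we can fix $n$ and $d$ with $C(\Mat_n^d,\GL_n)\neq0$. Choose $e\geq1$ with $e^2+1\geq d$, and set $N_0=ne+1$. Let $N\geq N_0$. By Lemma \ref{Lem:slice}, it is enough to treat $r=2$.

We view a pair of matrices as a module over the free algebra on two generators. This algebra has infinitely many simple modules in each positive dimension. Choose non-isomorphic simple modules $U$ and $U'$, of dimensions $e$ and $N-ne$, and put $M=U^{\oplus n}\oplus U'$. The orbit of $M$ in $\Mat_N^2$ is closed, its isotropy group is $H=\GL_n\times\C^\times$, and its slice representation is $\Ext^1(M,M)$; see \cite{LP}. The latter has the direct summand $\Ext^1(U,U)\otimes\Mat_n$, on which $\GL_n$ acts by conjugation and $\C^\times$ acts trivially. Since
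\[
\dim\Ext^1(U,U)=2e^2-(e^2-1)\geq d,
\]
the slice representation has $\Mat_n^d$ as a direct summand. If $C(\Mat_N^2,\GL_N)$ were zero, Lemma \ref{Lem:slice} would give $C(\Mat_n^d,\GL_n)=C(\Mat_n^d,H)=0$, a contradiction. \qed

\begin{corollary}\label{Cor:adj}
Let $G$ be a connected simple group of rank $N\geq\max(N_0,9)$. Then $C(\g\oplus\g,G)\neq0$.
\end{corollary}

\begin{proof}
The algebra $\g$ is classical, so it has a semisimple element $x$ whose centralizer $H$ is a Levi subgroup with derived Lie algebra $\mathfrak{sl}_N$. The orbit of $(x,0)$ is closed, and its slice representation is $\operatorname{Lie}(H)\oplus\g$. This contains $\mathfrak{sl}_N^2$ as a direct summand, on which $H$ acts through $\mathrm{PGL}_N$. Moreover,
\[
C(\Mat_N^2,\GL_N)=C(\mathfrak{sl}_N^2,\mathrm{PGL}_N)\otimes\C[\tr X_1,\tr X_2].
\]
We conclude by Theorem \ref{Thm:mat} and Lemma \ref{Lem:slice}.
\end{proof}

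\section{Connections with Poisson vertex algebras and open problems}\label{Sec:open}

\subsection{Generation under the $\lambda$-bracket}
Identify $\Mat_N^2$ with the cotangent bundle of $\Mat_N$. Its Poisson bracket makes $\C[\J\Mat_N^2]$ a Poisson vertex algebra. Bozec, Fairon and Moreau \cite[Theorem 1.2]{BFM} prove that, for an action by Poisson automorphisms on an affine Poisson variety $Y$, the algebra $\cA$ is a Poisson vertex subalgebra of $\C[\J Y]$, and the natural map $\C[\J(Y\git G)]\to\cA$ is a morphism of Poisson vertex algebras. The image of this map is $\cB$. So Theorem \ref{Thm:mat} has the following consequence.

\begin{corollary}
For $N\geq N_0$, the traces of words do not generate $\C[\J\Mat_N^2]^{\J\GL_N}$ as a Poisson vertex algebra.
\end{corollary}

\subsection{Further finiteness questions}
The Dunkl operators used in Section \ref{Sec:two} depend on the single parameter $b/a$, and we have no substitute for them when a third multiplicity is present.

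\begin{problem}
In the setting of Section \ref{Sec:dim1}, is $V$ $D$-finite whenever $\gcd S=1$? The first case left open is the monoid generated by $3$, $4$ and $5$.
\end{problem}

For matrices, Theorem \ref{Thm:criterion} shows that there are finitely many generators in each degree, but it does not bound their degrees.

\begin{problem}
Is $\Mat_N^r$ $D$-finite for all $N$ and $r$? What is the least $N$ for which $\Mat_N^r$ is bad for some $r$?
\end{problem}

This least value is at least $3$, by the result of \cite{SO} for $\mathrm{SO}_3=\mathrm{PGL}_2$.

\end{document}
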